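\documentclass[a4paper]{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{C-Planarity of Overlapping Connected Clusters\\ by Vertex Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Athenst\"adt and
  Cornelsen~\cite{ac} that c-planarity is decidable in polynomial time
  for connected clusters that may overlap arbitrarily. On each block we
  run the classical PQ-tree planarity test and ask for some additional
  sets to be consecutive in each step. Correctness rests on a parity
  argument, and no decomposition into 3-connected components is needed.
  For a graph with $n$ vertices and a set $\mathcal C$ of clusters, the
  run time is $\mathcal O(n^3|\mathcal C|)$.
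\end{abstract}

\section{Introduction}\label{SEC:introduction}

Let $G=(V,E)$ be a graph and let $\mathcal C$ be any family of subsets
of $V$, called \emph{clusters}. The pair $(G,\mathcal C)$ is an
\emph{overlapping clustered graph}. Following Didimo et
al.~\cite{dgl}, it is \emph{clustered planar} if one can draw the
vertices as distinct points, the edges as curves, and the clusters as
simple closed regions subject to three rules: each curve or region
contains precisely its own vertices, inclusions among edges and clusters
are respected, and each connected piece in which two curves or regions
meet contains a vertex.

The decision problem is NP-complete~\cite{jp}, even if the clusters
come from just two partitions of $V$~\cite{ahn}. Didimo et al.\ asked
about the case in which every cluster induces a connected subgraph.
Athenst\"adt and Cornelsen~\cite{ac} proved that this case is
polynomial, and theirs is the only earlier proof we know of. It assigns
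one of five labels to each node of an SPQR-tree for each cluster, splits
the tree at its R-nodes, and encodes the pieces by consecutive-ones
matrices that synchronize the embedding choices at different nodes.

Much more is known if any two clusters are disjoint or nested. For
connected clusters, Feng et al.~\cite{fce} gave a test based on
PQ-trees, and the general case was settled by Fulek and
T\'oth~\cite{ft}; see also~\cite{bfr}. These algorithms for clustered
planarity use the cluster hierarchy.

Our tool is the vertex-addition planarity test of Lempel et
al.~\cite{lec} and Booth and Lueker~\cite{bl}, in the form used for
level graphs by Di~Battista and Nardelli~\cite{dn}. Level drawings with
consecutivity constraints were studied in~\cite{fb,addfr,fps}, and we
claim no novelty for the sweep in Lemma~\ref{LEMMA:sweep}. Fink et
al.~\cite{frs} previously simplified another constrained problem,
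partially embedded planarity, by replacing SPQR-trees with vertex
addition.

\textbf{Contribution:}
We reprove the main result of~\cite{ac}, the polynomial-time test for
arbitrary graphs with arbitrary connected clusters. (The separate
linear-time result of~\cite{ac} on two partitions is not our subject.)
The new part is Sect.~\ref{SEC:2-connected}. There, each cluster
partitions each level of an $st$-ordering into classes that must be
consecutive in a c-planar drawing. We do not try to characterize
c-planarity by such conditions. We only show that \emph{if there is a
c-planar level drawing at all, then every level drawing with consecutive
classes is c-planar}. So it suffices to compute one such drawing and
check it. Each subgraph hanging at a cut vertex costs at most one more
consecutive set. In Sect.~\ref{SEC:arbitrary} we put the blocks together
by means of free faces, an idea taken from~\cite{ac}. The algorithm and
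its analysis use no result of that paper, only the textbook facts on
$st$-orderings and PQ-trees stated in Sect.~\ref{SEC:preliminaries}.

\section{Preliminaries}\label{SEC:preliminaries}

Graphs and cycles are simple. Let $n=|V|$. We assume that
$\mathcal C\neq\emptyset$, and that $|E|\le 3n$, since otherwise $G$ is
not planar. For a subgraph $H$ of $G$ and $C\subseteq V$, we write
$H[C]$ for the subgraph of $H$ induced by its vertices in $C$. A
\emph{$C$-cycle} is a cycle all of whose vertices are in $C$. A subset of
a linearly ordered set is \emph{consecutive} if no other element lies
between two of its elements.

\subsection{C-Planar Drawings}

A planar drawing of $G$, or of a subgraph of $G$, is \emph{c-planar} if
there is no $C\in\mathcal C$ for which a $C$-cycle encloses a vertex not
in $C$. For $G$ itself, this says that $V\setminus C$ always lies in the
outer face of $G[C]$. The property depends only on the embedding,
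including the choice of the outer face.

We call $(G,\mathcal C)$ \emph{c-connected} if all graphs $G[C]$,
$C\in\mathcal C$, are connected. A c-connected clustered graph is
\emph{c-planar} if $G$ has a c-planar drawing. This is the property
tested in~\cite{ac}. For c-connected clustered graphs it is equivalent
to clustered planarity as defined above~\cite{dgl}.

Let $\mathcal D\subseteq\mathcal C$. As in~\cite{ac}, a face is
\emph{covered} by $\mathcal D$ if it is enclosed by a $C$-cycle for some
$C\in\mathcal D$, and \emph{free} for $\mathcal D$ otherwise. The outer
face is always free. We write $C$ for $\{C\}$.

\begin{remark}\label{REM:faces}
  A planar drawing is c-planar if and only if, for every
  $C\in\mathcal C$, every face covered by $C$ has all its vertices in $C$.
\end{remark}

Indeed, the vertices of a face enclosed by a cycle lie on or inside that
cycle, and a cycle that encloses a vertex encloses all faces at that
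vertex.

\subsection{$st$-Orderings and Level Drawings}

Let $H$ be a 2-connected subgraph of $G$ and let $st$ be an edge of $H$.
An \emph{$st$-ordering} is an ordering $s=v_1,\dots,v_k=t$ of the
vertices of $H$ in which every vertex other than $s$ and $t$ has both an
earlier and a later neighbor. One always exists and can be found in
linear time~\cite{lec,et}. Fix one. A \emph{level drawing} is a planar
drawing of $H$ with $v_i$ at height $i$ and with strictly $y$-monotone
edges. It has $s$ and $t$ on its outer face. We use two standard facts
on planar $st$-graphs; see~\cite{rt,tt} or \cite[Chapter~4]{dett}.
\begin{enumerate}
\item[(F1)] Every planar embedding of $H$ with the edge $st$ on the
  outer face is the embedding of a level drawing.
\item[(F2)] Every inner face of a level drawing is bounded by a cycle
  that consists of two $y$-monotone paths.
\end{enumerate}

For $h\in\{1,\frac32,2,\dots,k\}$, the \emph{level} $L_h$ consists of
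the edges $v_iv_j$ with $i<h<j$ and, if $h$ is an integer, the vertex
$v_h$. These are the objects met by the horizontal line at height $h$, so
a level drawing orders each level from left to right. A \emph{gap} is
the open segment of this line between two successive elements of $L_h$.
It is \emph{covered} by $\mathcal D$ if the face containing it is.

Let $E^-(v)$ and $E^+(v)$ be the sets of edges from $v$ to earlier and to
later vertices. For $1\le i<k$, the orders of the levels obey two rules.
\begin{enumerate}
\item[(R1)] The order of $L_{i+1/2}$ arises from that of $L_i$ by
  replacing $v_i$ with the edges of $E^+(v_i)$ in some order.
\item[(R2)] The set $E^-(v_{i+1})$ is consecutive in $L_{i+1/2}$, and
  replacing it with $v_{i+1}$ gives the order of $L_{i+1}$.
\end{enumerate}
Conversely, any orders that obey these rules come from a level drawing:
place each level on its line in the given order, and join corresponding
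points on successive lines by straight segments.

\subsection{PQ-Trees}

A \emph{PQ-tree} is a rooted ordered tree whose inner nodes are P-nodes
and Q-nodes. It represents all orders of its leaves that can be obtained
by permuting the children of P-nodes and reversing the children of
Q-nodes. The \emph{reduction} of Booth and Lueker~\cite{bl} by a set $S$
of leaves returns a PQ-tree for exactly those represented orders in which
$S$ is consecutive, or fails if there are none. Afterwards, $S$ is the
set of leaves below one node or below a run of successive children of a
Q-node. A sequence of reductions takes time linear in the number of leaves
plus the total size of the sets.

\begin{lemma}\label{LEMMA:sweep}
  For $i=1,\dots,k$ let $\mathcal S_i$ be a family of subsets of $L_i$,
  and let $N$ be the total size of all these sets. In $\mathcal O(n^2+N)$
  time one can find a level drawing in which, for every $i$, the sets in
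  $\mathcal S_i$ are consecutive in $L_i$, or decide that there is none.
\end{lemma}

\begin{proof}
  For increasing $h$, we maintain a PQ-tree for those orders of $L_h$
  that extend to orders of $L_1,\dots,L_h$ obeying the rules and the
  constraints up to height $h$. Start with the single leaf $v_1$. For
  (R1), replace the leaf $v_i$ with a P-node whose children are
  $E^+(v_i)$. For (R2), reduce by $E^-(v_{i+1})$, store a copy $T_i$ of
  the result, and replace the subtree or run of subtrees with leaf set
  $E^-(v_{i+1})$ by the single leaf $v_{i+1}$. Then reduce by all sets in
  $\mathcal S_{i+1}$. The drawing exists if and only if no reduction fails.

  To find it, choose the orders from top to bottom. Given the order of
  $L_{i+1}$, reduce $T_i$ by every pair of successive elements of that
  order, with $E^-(v_{i+1})$ substituted for $v_{i+1}$. Take any remaining
  order of $L_{i+1/2}$. It or its reverse satisfies (R2), and it
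  determines the order of $L_i$ by (R1). Apart from the reductions by the
  given sets, each level takes $\mathcal O(n)$ time.
\end{proof}

\section{Clusterings on 2-Connected Graphs}\label{SEC:2-connected}

Throughout this section, $H$ is a 2-connected subgraph of $G$ with a
fixed $st$-ordering. To leave room for the rest of $G$, we allow a list
of at most $n$ \emph{demands}. A demand is a pair $(v,\mathcal D)$ of a
vertex $v$ of $H$ and a set $\mathcal D\subseteq\mathcal C$. A planar
drawing of $H$ \emph{meets} it if some face incident to $v$ is free for
$\mathcal D$. A drawing is \emph{good} if it is c-planar and meets all
demands.

Let $C\in\mathcal C$. Two distinct elements $x,y\in L_h$ are
\emph{$C$-linked} if both belong to $H[C]$, both are attached to one
connected component of $H[\{v_i\in C: i<h\}]$, and both are attached to
one connected component of $H[\{v_i\in C: i>h\}]$. Here an edge is
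attached to a component if it has an end vertex in it, and a vertex is
attached if it has a neighbor in it. The definition does not refer to a
drawing. In any level drawing, however, it says precisely that
\begin{center}
  some $C$-cycle crosses the line at height $h$ at $x$ and at $y$, and
  meets it nowhere else.
\end{center}
For $\mathcal D\subseteq\mathcal C$, join two elements of $L_h$ if they
are $C$-linked for some $C\in\mathcal D$. The connected components of the
resulting graph on $L_h$ are the \emph{$\mathcal D$-classes} of $L_h$.

\begin{lemma}\label{LEMMA:gaps}
  In a c-planar level drawing, two elements of $L_h$ are in the same
  $\mathcal D$-class if and only if all gaps between them are covered by
  $\mathcal D$. In particular, every $\mathcal D$-class is consecutive.
\end{lemma}

\begin{proof}
  A cycle that crosses a line at two points and meets it nowhere else
  encloses the open segment between them. So all gaps between two
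  $C$-linked elements are covered by $C$. Two elements of a
  $\mathcal D$-class are joined by a chain of linked pairs, and every gap
  between them lies between the members of one of these pairs.

  Conversely, let the gap between two successive elements $x,y$ be covered
  by $C\in\mathcal D$. By Remark~\ref{REM:faces} and (F2), its face is
  bounded by a $C$-cycle that consists of two monotone paths. This cycle
  contains $x$ and $y$, so it crosses the line there and meets it nowhere
  else. Hence $x$ and $y$ are $C$-linked. Now apply this to each gap
  between the two given elements.
\end{proof}

The next lemma is a converse for instances that have a solution.

\begin{lemma}\label{LEMMA:parity}
  Suppose that $H$ has a c-planar level drawing $\Gamma^*$. Then every
  level drawing $\Gamma$ in which the $C$-classes of $L_i$ are
  consecutive, for all $C\in\mathcal C$ and $i=1,\dots,k$, is c-planar.
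\end{lemma}

\begin{proof}
  Let $Z$ be a $C$-cycle and let $v_i\notin C$. Let $R$ be the set of edges
  of $L_i$ that are to the left of $v_i$ in $\Gamma$. These are the edges
  crossed by the leftward ray from $v_i$. To show that $Z$ does not enclose
  $v_i$ in $\Gamma$, it therefore suffices to show that $Z$ has an even
  number of edges in $R$.

  As an edge set, $Z$ is the sum modulo~2 of the boundaries
  $Z_1,\dots,Z_p$ of the faces that it encloses in $\Gamma^*$. By
  Remark~\ref{REM:faces} and (F2), each $Z_j$ is a $C$-cycle that consists
  of two monotone paths. It avoids $v_i$, so it has either no edge in $L_i$
  or exactly two, which are then $C$-linked. Their $C$-class is consecutive
  in $\Gamma$, and it does not contain $v_i$ because $v_i\notin C$. So both
  edges are in $R$ or neither is. Thus each $Z_j$ has an even number of
  edges in $R$, and so does their sum $Z$.
\end{proof}

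\subsection{Modeling Demands by Consecutive Sets}

A demand $(v_i,\mathcal D)$ is \emph{critical} if $1<i<k$, the set
$E^-(v_i)$ lies in one $\mathcal D$-class of $L_{i-1/2}$, and the set
$E^+(v_i)$ lies in one $\mathcal D$-class of $L_{i+1/2}$. Let
$A(v_i,\mathcal D)$ be the $\mathcal D$-class of $v_i$ in $L_i$ with $v_i$
itself removed. Again, neither notion depends on a drawing.

\begin{lemma}\label{LEMMA:demand}
  A c-planar level drawing meets every demand that is not critical. It
  meets a critical demand $(v_i,\mathcal D)$ if and only if
  $A(v_i,\mathcal D)$ is consecutive in $L_i$.
\end{lemma}

\begin{proof}
  The vertices $v_1$ and $v_k$ are on the outer face, so let $1<i<k$. The
  faces incident to $v_i$ are
  \begin{enumerate}
  \item[(a)] those containing a gap between two edges of $E^-(v_i)$ in
    $L_{i-1/2}$ or between two edges of $E^+(v_i)$ in $L_{i+1/2}$, and
  \item[(b)] those immediately to the left and to the right of $v_i$ at
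    height $i$.
  \end{enumerate}
  By Lemma~\ref{LEMMA:gaps}, some face of type (a) is free for $\mathcal D$
  if and only if the demand is not critical. By the same lemma, and since
  the outer face is free, some face of type (b) is free for $\mathcal D$ if
  and only if $v_i$ is the first or the last element of its
  $\mathcal D$-class. This class is consecutive. So $v_i$ is first or last
  in it exactly if it stays consecutive when $v_i$ is removed from it.
\end{proof}

\begin{theorem}\label{THM:2-connected}
  In $\mathcal O(n^2|\mathcal C|)$ time one can find a good level drawing
  of $H$ or decide that there is none.
\end{theorem}

\begin{proof}
  Let $\mathcal S_i$ consist of the $C$-classes of $L_i$ for all
  $C\in\mathcal C$ and of the sets $A(v_i,\mathcal D)$ for all critical
  demands $(v_i,\mathcal D)$. Apply Lemma~\ref{LEMMA:sweep}. If it returns
  a drawing and this drawing is good, output it. Otherwise reject.

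  Suppose that a good level drawing exists. By Lemmas~\ref{LEMMA:gaps}
  and~\ref{LEMMA:demand} it satisfies all constraints, so the sweep returns
  some drawing. That drawing is c-planar by Lemma~\ref{LEMMA:parity}, and
  then it meets all demands by Lemma~\ref{LEMMA:demand}. Hence the
  algorithm is correct.

  For the run time, the $C$-classes of one level can be found in
  $\mathcal O(n)$ time. Compute the components of $H[C]$ below and above
  the level, and group the edges of $H[C]$ in the level by their pair of
  components, using bucket sort. If the level contains a vertex of $C$,
  merge it with all groups to both of whose components it is attached. All
  other elements are singletons. The $\mathcal D$-classes of a level are
  obtained in $\mathcal O(n|\mathcal C|)$ time by merging intersecting
  $C$-classes, $C\in\mathcal D$, and each demand involves three levels. So
  the families $\mathcal S_i$ have total size $\mathcal O(n^2|\mathcal C|)$
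  and are computed within that time.

  Finally, the faces that are free for $C$ are those reachable from the
  outer face in the dual graph without crossing an edge of $H[C]$. After
  one such search per cluster, Remark~\ref{REM:faces} and the demands can
  be checked in $\mathcal O(n^2|\mathcal C|)$ time.
\end{proof}

\section{Clusterings on Arbitrary Graphs}\label{SEC:arbitrary}

The connected components of $G$ can be treated separately and drawn side
by side. So let $G$ be connected with $n\ge2$. Its \emph{blocks} are its
maximal 2-connected subgraphs and its bridges. A \emph{branch} of a block
$H$ is the vertex set $B$ of a connected component of $G-V(H)$. By the
maximality of $H$, exactly one vertex $v_B$ of $H$ has neighbors in $B$.
For each branch $B$ we give $H$ the demand
\[
  (v_B,\mathcal D_B),\qquad
  \mathcal D_B=\{C\in\mathcal C: B\not\subseteq C\}.
\]
These are at most $n$ demands, and good drawings of $H$ now refer to them.
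For a vertex $r$ of $G$, let $r_H=r$ if $r$ is in $H$, and let $r_H=v_B$
if $r$ is in the branch $B$ of $H$.

\begin{theorem}\label{THM:arbitrary}
  The graph $G$ has a c-planar drawing if and only if there is a vertex $r$
  such that every block $H$ has a good drawing with $r_H$ on the outer face.
\end{theorem}

\begin{proof}
  Given a c-planar drawing of $G$, choose $r$ on its outer face and restrict
  the drawing to a block $H$. The restriction is c-planar. Each branch $B$
  lies in a single face of $H$, and this face is incident to $v_B$. If a
  $C$-cycle encloses that face, then $B\subseteq C$. So the face is free for
  $\mathcal D_B$, and the drawing of $H$ is good. Either $r$ is on the outer
  face of $H$, or the branch containing $r$ lies in that face. In both cases
  $r_H$ is on the outer face of $H$.

  Conversely, let $r$ and the good drawings be given. For a block $H$, let
  $G_H$ be the subgraph induced by $r_H$ and the component of $G-r_H$ that
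  contains $H-r_H$. We show by induction on its size that $G_H$ has a
  c-planar drawing with $r_H$ on the outer face.

  The graph $G_H$ is the union of $H$ and the graphs $G[B\cup\{v_B\}]$ for
  the branches $B$ of $H$ with $v_B\ne r_H$. Consider such a branch. As
  $G[B]$ is connected, the edges between $v_B$ and $B$ lie in one block
  $H'$. As $B$ is a component of $G-v_B$ and $r\notin B\cup\{v_B\}$, we have
  $r_{H'}=v_B$ and $G_{H'}=G[B\cup\{v_B\}]$. By induction, this graph has a
  c-planar drawing with $v_B$ on the outer face. In the good drawing of $H$,
  choose a face $f_B$ at $v_B$ that is free for $\mathcal D_B$. Insert the
  drawing of $G_{H'}$ into a small topological disk that has $v_B$ on its
  boundary and otherwise lies in $f_B$. Choose these disks to be disjoint
  except for vertices of $H$. Then $r_H$ stays on the outer face.

  Every $C$-cycle of $G_H$ lies in $H$ or in one inserted graph. In the
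  latter case it encloses only vertices of that graph, and these are in $C$.
  In the former case the enclosed vertices of $H$ are in $C$. If the cycle
  encloses a vertex of a branch $B$, then it encloses $f_B$. Thus
  $C\notin\mathcal D_B$, that is, $B\subseteq C$. This completes the
  induction.

  Finally, $G$ is the union of the graphs $G_H$ for the blocks $H$ containing
  $r$. Drawing them in disks that meet only in $r$ gives a c-planar drawing
  of $G$.
\end{proof}

\begin{corollary}\label{COR:main}
  Whether a c-connected overlapping clustered graph $(G,\mathcal C)$ with $n$
  vertices is c-planar can be decided in $\mathcal O(n^3|\mathcal C|)$ time.
  If it is, a c-planar embedding can be found within the same time.
\end{corollary}

\begin{proof}
  Compute the blocks and their demands in $\mathcal O(n^2|\mathcal C|)$ time.
  For every block $H$ and every vertex $s$ of $H$, we decide whether $H$ has
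  a good drawing with $s$ on the outer face. A bridge always has one. If $H$
  is 2-connected, then for each edge $st$ of $H$ choose an $st$-ordering and
  apply Theorem~\ref{THM:2-connected}. Any drawing found has $s$ on the outer
  face. Conversely, a good drawing with $s$ on the outer face has some edge
  $st$ on the outer face, and by (F1) the call for that edge succeeds.

  Every edge lies in one block, so there are at most $2|E|\le 6n$ calls in
  total. It remains to check the condition of Theorem~\ref{THM:arbitrary} for
  each $r$. This takes one breadth-first search per choice of $r$, since
  $r_H$ is the vertex of $H$ nearest to $r$. If some $r$ passes, the proof of
  Theorem~\ref{THM:arbitrary} assembles the embedding.
\end{proof}

\end{document}
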